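# Free energy of a Brownian particle in a non-confining potential: Exact asymptotics in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped Brownian particle in a potential that vanishes at infinity never equilibrates, and its free energy $F$ approaches that of a free particle, $F_0$. It has been proposed that $\delta F=F-F_0$ decays as $1/t$, with an amplitude inferred from a square well. We solve the square well exactly and find that this amplitude is correct only to first order in the depth. We then determine $\delta F$ rigorously in every dimension $d$, for bounded potentials of any strength, without assuming symmetry. In one dimension, if $\int|xU|\,\mathrm dx<\infty$, we obtain $\delta F$ explicitly up to $O(t^{-2})$. Its leading term, $-\tau/2t$, is a shift of the time origin. A similar law holds for short-range potentials in $d\ge3$, whereas in $d=2$ the decay is $(\ln t)/t$, with an amplitude set by the second virial coefficient. Tails $|x|^{-\alpha}$ give $\delta F\sim t^{-\alpha/2}$ for $\alpha<2$ and logarithmic factors at $\alpha=2$. For the three-dimensional Coulomb tail $g/r$ the leading amplitude vanishes, and $\delta F\simeq g^2\ln t/8t$ for either sign of the charge.

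## I. Introduction

A Brownian particle in a heat bath is among the few systems whose approach to equilibrium can be followed in detail. In a confining potential, its probability distribution function (PDF) tends to the Boltzmann distribution and its free energy decreases to a finite minimum. If the potential $U$ vanishes at infinity, the partition function diverges and the free energy decreases without bound. One then asks what trace the potential leaves at late times.

We use units in which $k_BT$ and the diffusion coefficient equal one. The PDF obeys the Smoluchowski equation

$$\partial_tP=\nabla\cdot[w\nabla(P/w)],\qquad w=e^{-U}.\tag{1}$$

The free energy and its value for the free solution $G=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ are

$$F=\langle U\rangle-S=\int P\ln(P/w),\qquad F_0=-\frac d2\ln(4\pi et).\tag{2}$$

Aghion, Kessler, and Barkai [1,2] showed that $P\simeq wG$ at late times, so that the Boltzmann factor survives as an infinite invariant density. For one-dimensional potentials decaying faster than $x^{-2}$, they computed corrections to the PDF by an eigenfunction expansion. They also related the delay in the spreading to the second virial coefficient, but left the corrections to the entropy aside [2].

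Farago [3] observed that the $t^{-1/2}$ corrections to the energy and entropy cancel in $\delta F=F-F_0$. For a symmetric one-dimensional potential and a particle released at the origin, he arrived at

$$\delta F\simeq-\frac{3l_0^2+4l_0l_1}{4t},\qquad l_0=\int_0^\infty(w-1)\,\mathrm dx,\quad l_0l_1=\int_0^\infty x(w-1)\,\mathrm dx.\tag{3}$$

This rests on a conjectured quadrupole coefficient of the PDF, extrapolated from a two-image treatment of the square well.

Here we determine $\delta F$ with proofs. **Throughout, $U$ is bounded and measurable (jumps are allowed) and tends to zero at infinity. The initial distribution is any probability measure with $\langle e^{c|x|^2}\rangle_0<\infty$ for some $c>0$.** In the setting of Eq. (3), with $\int|x^3U|\,\mathrm dx<\infty$, our result is

$$\delta F=\frac1t\int_0^\infty W\sinh U\,\mathrm dx-\frac{1}{\sqrt\pi\,t^{3/2}}\int_0^\infty W^2\sinh U\,\mathrm dx+O(t^{-2}),\tag{4}$$

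where $W(x)=\int_0^xw$. The leading term agrees with Eq. (3) to first order in $U$, but not beyond. More generally, for a tail $|x|^{-\alpha}$ with angle-averaged amplitude $\bar g$, we find the following leading behavior of $\delta F$.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\alpha>2$ | $-\dfrac{\tau}{2t}$ | $\dfrac{b\ln t}{4\pi t}$ | $-\dfrac{\tau d}{2t}$ |
| $\alpha=2$ | $\dfrac{\bar g\ln t}{2t}$ | $-\dfrac{\bar g\ln^2t}{8t}$ | $-\dfrac{\bar g\ln t}{2(d-2)t}$ |
| $\alpha<2$ | $\propto\bar g\,t^{-\alpha/2}$ | $\propto(1-\alpha)\bar g\,t^{-\alpha/2}$ | $\propto(1-\alpha)\bar g\,t^{-\alpha/2}$ |

Here $b=\int(w-1)$. The shift $\tau$ and the remaining amplitudes are given in Eqs. (24), (32), and (36).

Several of our tools are established. Gaussian-weighted norms in scaling variables go back to Ref. [4], and long-time profiles for diffusion coefficients with limits at infinity were studied in Refs. [5,6]. Improving the approach to a Gaussian by matching moments, or by shifting the time origin, is known for the free heat equation [7–9]. Our contribution is the asymptotics of the free energy at finite potential strength.

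Section II treats the square well, Section III the general case, and Section IV discusses the results.

## II. The case of a square well

### A. The spatial distribution

Let $U=-U_0$ for $|x|<x_0$ and $U=0$ elsewhere, with $P(x,0)=\delta(x)$. Put $\sigma=e^{-U_0}$. The solutions inside and outside the well must satisfy $\sigma P_<=P_>$ and $\partial_xP_<=\partial_xP_>$ at $x_0$. With $q=(1-\sigma)/(1+\sigma)$, the method of images [10] gives, for every $\sigma>0$,

$$P_<=\sum_{n\in\mathbb Z}q^{|n|}G(x-2nx_0,t),\qquad P_>=(1-q)\sum_{n\ge0}q^nG(|x|+2nx_0,t).\tag{5}$$

To check this, let $J(x)=\sum_{n\ge0}q^nG(x+2nx_0,t)$. At $x_0$ we have $P_<=(1+q)J$ and $P_>=(1-q)J$, and both derivatives equal $(1-q)J'$. The matching conditions follow from $\sigma(1+q)=1-q$. The initial condition holds because the only source lying in its own region is the one at the origin.

The weights $(1-q)q^n$ sum to one. With these weights, the distance $2nx_0$ has mean $l_0$ and second and third central moments $k_2$, $k_3$:

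$$l_0=\frac{1-\sigma}{\sigma}x_0,\qquad k_2=\frac{1-\sigma^2}{\sigma^2}x_0^2,\qquad k_3=\frac{2(1-\sigma^2)}{\sigma^3}x_0^3.\tag{6}$$

For $x>x_0$, the multipole expansion is therefore

$$P_>=G+l_0G'+d_2G''+\cdots,\qquad d_2=\tfrac12(k_2+l_0^2)=l_0^2+l_0x_0.\tag{7}$$

The two-image value in Ref. [3] is $d_2=2l_0^2+l_0x_0$. The discrepancy arises because a shift of the time origin maps solutions to solutions and changes $d_2$. Matching at late times alone cannot fix this coefficient.

### B. The free energy

For any one-dimensional potential, introduce the coordinate $y=W(x)$, where $W'=w$. Then $h=P/w$ is the PDF of $y$, and $F=\int h\ln h\,\mathrm dy$. Splitting $\ln h=\ln(h/G)+\ln G$, with $G=G(y,t)$, gives

$$\delta F=-\frac{\langle y^2\rangle-2t}{4t}+R,\qquad R=\int h\ln(h/G)\,\mathrm dy.\tag{8}$$

To the right of the well, $y=x+l_0$, and Eq. (5) gives $h=G+\frac12k_2G''+\frac16k_3G'''+\cdots$. The Taylor remainder contributes $O(1/t)$ to $\langle y^2\rangle$. Inside the well, both $h$ and this polynomial in derivatives of $G$ equal $G(0,t)+O(t^{-3/2})$. Hence

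$$\langle y^2\rangle=2t+k_2-\tfrac23k_3\,G(0,t)+O(1/t).\tag{9}$$

Section III C proves that $R=O(t^{-2})$. Since $k_2=l_0^2+2l_0x_0$, we obtain

$$\delta F=-\frac{l_0^2+2l_0x_0}{4t}+\frac{k_3}{12\sqrt\pi\,t^{3/2}}+O(t^{-2}).\tag{10}$$

Equation (3) has $3l_0^2$ in place of $l_0^2$, and so overestimates the amplitude for a deep well by a factor of three. The intermediate relation $\delta F\simeq-(2d_2-l_0^2)/4t$ of Ref. [3] does reproduce the leading term when used with Eq. (7).

## III. The general case

### A. Reduction to a second moment

Let $h=P/w$. We take $y=x$ for $d\ge2$ and $y=W(x)$ for $d=1$. In both cases

$$\kappa\,\partial_th=\nabla\cdot(a\nabla h),\qquad\int\kappa h=1,\qquad F=\int\kappa h\ln h,\tag{11}$$

with $(\kappa,a)=(w,w)$ for $d\ge2$ and $(\kappa,a)=(1,w^2)$ for $d=1$. The coefficients lie between positive constants and tend to one at infinity. Equations are understood in the weak sense, unmarked integrals are over $y$, and $C,c$ denote positive constants independent of $t$.

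The Gaussian $G$ is centered at the origin of $y$, which we are free to choose. With $z=y/\sqrt t$, define

$$\|u\|^2=\int\frac{u^2}{G},\qquad [u]^2=\int\frac{t|\nabla u|^2+(1+|z|^2)u^2}{G},\qquad B(t)=\int(\kappa-1)G.\tag{12}$$

The splitting used in Eq. (8) now gives the exact identity

$$\delta F=-B-\frac{\langle|y|^2\rangle-2d\,t}{4t}+R,\qquad 0\le R\le C\|h-G\|^2.\tag{13}$$

Here $R=\int\kappa\,[h\ln(h/G)-h+G]$, and the bounds follow from $0\le s\ln s-s+1\le(s-1)^2$. We thus need the second moment accurately, but only an upper bound on $h-G$.

We first check that these norms are finite. Aronson's estimate [11] bounds the fundamental solution of Eq. (11) by $Ct^{-d/2}e^{-c|y-y'|^2/t}$. Consequently $h\le Ct^{-d/2}$, $\langle|y|^2\rangle\le C(1+t)$, and $h(y,1)\le Ce^{-c|y|^2}$. Let $\zeta=\frac38\min(|y|,L)^2/(t+t_0)$. Testing Eq. (11) against $he^\zeta$ and using Young's inequality gives

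$$\frac{\mathrm d}{\mathrm dt}\int\kappa h^2e^\zeta+\frac13\int a|\nabla h|^2e^\zeta\le\int\Big(\tfrac35a|\nabla\zeta|^2+\kappa\,\partial_t\zeta\Big)h^2e^\zeta.\tag{14}$$

The bracket is negative for $|y|>L$ and equals $3(9a-10\kappa)|y|^2/[80(t+t_0)^2]$ for $|y|<L$. It is therefore bounded above uniformly in $L$.

For large $t_0$, the integral $\int\kappa h^2e^\zeta$ at $t=1$ is also bounded uniformly in $L$. Gronwall's inequality then allows us to send $L\to\infty$. For $t\ge3t_0$, the limiting weight dominates $1/G$ times any polynomial. Thus $\|h\|$ is finite and $[h]^2$ is locally integrable in time, which justifies the integrations by parts below.

### B. Relaxation of the higher multipoles

Let $u$ be a function with the integrability just established, and suppose that

$$\kappa\,\partial_tu=\nabla\cdot(a\nabla u)+f,\qquad t\Big|\int\frac{fu}{G}\Big|\le\eta(t)\,[u].\tag{15}$$

Let $N=\int\kappa u^2/G$, and let $M_k^2=\sum_{|n|\le k}(\int\kappa z^nu)^2$ collect the moments of degree at most $k$. We claim that, for every $\gamma<k+1$ and all large $t$,

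$$t\dot N+\gamma N+c[u]^2\le C(\eta^2+M_k^2).\tag{16}$$

If the right side is $O(t^{-\lambda})$ with $0\le\lambda<k+1$, we may choose $\gamma>\lambda$ and integrate, obtaining

$$\|u\|^2+\int_t^{2t}[u]^2\,\frac{\mathrm ds}{s}=O(t^{-\lambda}).\tag{17}$$

To prove Eq. (16), set $v(z)=t^{d/4}u/\sqrt G$. Then $[u]^2$ is equivalent to $\|v\|_\Sigma^2=\int[|\nabla_zv|^2+(1+|z|^2)v^2]\,\mathrm dz$. In the original variables,

$$\nabla u\cdot\nabla(u/G)=|\nabla(u/\sqrt G)|^2-\frac{|y|^2u^2}{16t^2G}.$$

Differentiating $N$ therefore gives $t\dot N=-Q+2t\int fu/G$, where

$$Q=\int\Big[2a|\nabla_zv|^2+\Big(\frac{2\kappa-a}{8}|z|^2-\frac d2\kappa\Big)v^2\Big]\mathrm dz.\tag{18}$$

For $\kappa=a=1$ this is a harmonic oscillator with levels $0,1,2,\dots$. The levels up to $k$ are spanned by $z^ne^{-|z|^2/8}$ with $|n|\le k$. It suffices to show that, for large $t$,

$$Q\ge\gamma N+c\|v\|_\Sigma^2-CM_k^2,\tag{19}$$

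since Eq. (16) then follows from Young's inequality.

Suppose that no such constants exist. Then there are times $t_j\to\infty$ and functions $v_j$ with $\|v_j\|_\Sigma=1$ and $Q-\gamma N+jM_k^2\le1/j$. At large times $2\kappa-a\ge\frac12$ for $|z|\ge1$, so that $Q\ge c\|v\|_\Sigma^2-C\int v^2\,\mathrm dz$. Hence $M_k\to0$, and $\int v_j^2\,\mathrm dz$ stays away from zero.

The space $\Sigma$ is compactly embedded in $L^2$. A subsequence therefore converges, weakly in $\Sigma$ and strongly in $L^2$, to some $v\ne0$. As functions of $z$, the coefficients are bounded and tend to one uniformly outside any ball around the origin. It follows that $v$ is orthogonal to the levels $0,\dots,k$ and that $N\to\int v^2\,\mathrm dz$. Weak lower semicontinuity gives $\liminf Q\ge(k+1)\int v^2\,\mathrm dz$. This contradicts $\gamma<k+1$ and proves the claim.

### C. Short-range potentials in one dimension

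Assume that $d=1$ and $\int|xU|\,\mathrm dx<\infty$. Define $\xi=y+\chi$ and $\Phi=y^2+\phi$ through the bounded functions

$$\chi(y)=\frac12\int\operatorname{sgn}(y-s)\Big[\frac1{a(s)}-1\Big]\mathrm ds,\qquad\phi(y)=\int\operatorname{sgn}(y-s)\,s\Big[\frac1{a(s)}-1\Big]\mathrm ds.\tag{20}$$

They satisfy $a\xi'=1$ and $a\Phi'=2y$. (For symmetric potentials, $\Phi$ is, up to constants, the function appearing at second order in the eigenfunction expansion of Ref. [2].) Testing Eq. (11) against them shows that $\langle\xi\rangle$ and $\langle\Phi\rangle-2t$ are conserved. We choose the origin of $y$, that is, the additive constant in $W$, so that $\langle\xi\rangle_0=0$. Then at all times

$$\langle y\rangle=-\langle\chi\rangle,\qquad\langle y^2\rangle-2t=2\tau-\langle\phi\rangle,\qquad 2\tau\equiv\langle\Phi\rangle_0.\tag{21}$$

We compare $h$ with $\tilde h=G(1-\phi/4t)$. From $a\phi'=2y(1-a)$ we find $a\tilde h'=G'-a\phi G'/4t$. The difference $u=h-\tilde h$ thus obeys Eq. (15) with

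$$f=-\frac{(a\phi G')'}{4t}+\partial_t\Big(\frac{\phi G}{4t}\Big).\tag{22}$$

Integrating the first term by parts and using the Cauchy–Schwarz inequality gives $\eta\le C/t$.

Next we bound the moments of $u$. Those of $\tilde h-G$ are $O(1/t)$, because $\|\tilde h-G\|\le C/t$. For $h-G$, the zeroth moment vanishes and the second is $O(1/t)$ by Eq. (21). The first is $-\langle\chi\rangle/\sqrt t$, where

$$\langle\chi\rangle=-\frac12\int\operatorname{erf}\Big(\frac{y}{\sqrt{4t}}\Big)\Big(\frac1a-1\Big)+O(\|h-G\|)=O(t^{-1/2}+\|u\|).$$

Hence $M_2\le C/t+C\|u\|/\sqrt t$. In Eq. (16) with $k=2$, the last term is absorbed by $c[u]^2$ at large times. Equation (17) with $\lambda=2$ gives $\|h-G\|=O(1/t)$.

It follows that $R=O(t^{-2})$ and $\langle\phi\rangle=\int\phi G+O(1/t)$. We insert Eq. (21) into Eq. (13) and return to $x$, using $(1/a-1)\,\mathrm dy=2\sinh U\,\mathrm dx$. The result is

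$$\boxed{\;\delta F=-\frac{\tau}{2t}-\frac1{2t}\int W\operatorname{erf}\Big(\frac{W}{\sqrt{4t}}\Big)\sinh U\,\mathrm dx+O(t^{-2}),\;}\tag{23}$$

where the shift $\tau$ and the constant in $W$ are determined by

$$\begin{aligned}\tau&=\Big\langle\tfrac12W(x)^2+\int\operatorname{sgn}(x-x')\,W(x')\sinh U(x')\,\mathrm dx'\Big\rangle_0,\\0&=\Big\langle W(x)+\int\operatorname{sgn}(x-x')\sinh U(x')\,\mathrm dx'\Big\rangle_0.\end{aligned}\tag{24}$$

The second term of Eq. (23) is $o(1/t)$ by dominated convergence. If $\int|x^3U|\,\mathrm dx<\infty$, the bound $|\operatorname{erf}s-2s/\sqrt\pi|\le Cs^2$ gives

$$\delta F=-\frac\tau{2t}-\frac{1}{2\sqrt\pi\,t^{3/2}}\int W^2\sinh U\,\mathrm dx+O(t^{-2}).\tag{25}$$

For a symmetric potential and release at the origin, this is Eq. (4). For the square well, $W=x/\sigma$ and $2\sinh U=\sigma-1/\sigma$ inside the well. Both coefficients then agree with Eq. (10), which was computed independently from the images.

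### D. Arbitrary dimension and range

Now assume only that $|U|\le C(1+|x|)^{-\alpha}$ for some $\alpha>0$. Fix exponents

$$0<\nu\le\alpha,\quad\nu<\min(2,1+d/2);\qquad 0<\delta\le\alpha,\quad\delta<d/2.\tag{26}$$

For any choice of origin, $|\kappa-1|+|a-1|\le Ct^{-\nu/2}|z|^{-\nu}$, and the same holds with $\delta$ in place of $\nu$. This yields

$$\int(a-1)^2|z|^2G\le Ct^{-\nu},\qquad\int(a-1)^2G\le Ct^{-\delta},\tag{27a}$$

$$\int|\kappa-1|(1+|z|)G\le Ct^{-\nu/2},\qquad\int|\kappa-1|(1+|z|^2)|u|\le Ct^{-\nu/2}[u].\tag{27b}$$

The bounds (27b) are trivial for $d=1$, where $\kappa=1$. For $d\ge2$ they use $\nu<2\le d$. The last one follows from Cauchy–Schwarz with the weights $|z|^{\pm\nu}$, together with $\int|z|^{-\nu}v^2\,\mathrm dz\le C\|v\|_\Sigma^2$, a consequence of the Hölder and Sobolev inequalities.

Take $u=h-G$. It obeys Eq. (15) with

$$f=\nabla\cdot[(a-1)\nabla G]-(\kappa-1)\partial_tG,$$

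and Eqs. (27) give $\eta\le Ct^{-\nu/2}$. They also give $M_1\le Ct^{-\nu/2}+|\bar y|/\sqrt t$, where $\bar y=\langle y\rangle$. The mean evolves according to

$$\dot{\bar y}=-\int(a-1)\nabla(G+u),\qquad|\dot{\bar y}|\le Ct^{-1/2}\big(t^{-\nu/2}+t^{-\delta/2}[u]\big).\tag{28}$$

Let $\nu\ne1$ and let $\delta$ be irrational. We show by induction that Eq. (17) holds with $\lambda=\nu$. It holds with $\lambda=0$, since $|\bar y|\le C\sqrt t$. Suppose that it holds with some $\lambda$ that is a multiple of $\delta$, and put $\lambda'=\min(\nu,\lambda+\delta)$, so that $\lambda'\ne1$. By Eq. (28), $\bar y$ changes by $O(t^{(1-\lambda')/2})$ between $t$ and $2t$. Summing over dyadic intervals leaves two cases:

1. If $\lambda'<1$, then $\bar y=O(t^{(1-\lambda')/2})$.
2. If $\lambda'>1$, then $\bar y$ converges, and the same bound holds after moving the origin to its limit.

In either case $M_1^2=O(t^{-\lambda'})$, and Eq. (16) with $k=1$ gives Eq. (17) with $\lambda'$. Finitely many steps reach $\nu$. In particular, $R=O(t^{-\nu})$.

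For the second moment, Eq. (11) gives

$$\begin{aligned}\frac{\mathrm d}{\mathrm dt}\langle|y|^2\rangle&=2d-2d\int(\kappa-1)h-2\int(a-1)\,y\cdot\nabla h\\&=2d-2d\,B+2A+O(t^{-\nu/2}[u]),\end{aligned}\tag{29}$$

where $A(t)=\frac12\int(a-1)|z|^2G$. By Eq. (17), the error term integrates to $O(t^{1-\nu})$ over $[t,2t]$. Its integral up to time $t$ is therefore a constant plus $O(t^{1-\nu})$. Substitution in Eq. (13) gives the general formula

$$\boxed{\;\delta F=-B(t)+\frac1{2t}\int_1^t\big[d\cdot B(s)-A(s)\big]\,\mathrm ds+\frac Kt+O(t^{-\nu}).\;}\tag{30}$$

Here $K$ is a constant, $\nu\neq1$ is any exponent allowed by Eq. (26), and the Gaussian is centered at $\lim_{t\to\infty}\langle y\rangle$ when $\nu>1$.

For $d=1$ we have $B=0$. For $d\ge2$ we have $\kappa=a$, so that $2t\dot B=A-d\cdot B$. An integration by parts then gives, with a new constant,

$$\delta F=-2B(t)+\frac1t\int_1^tB(s)\,\mathrm ds+\frac Kt+O(t^{-\nu}),\qquad B=\int(e^{-U}-1)G.\tag{31}$$

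Apart from $K$, the whole expression is determined by Gaussian averages of the Mayer function $e^{-U}-1$.

### E. Power-law tails

Let $U=|x|^{-\alpha}[g(x/|x|)+o(1)]$ at infinity, with $g$ bounded and of angular mean $\bar g$. We use the moments

$$\int|y|^pG=(4t)^{p/2}\,\frac{\Gamma(\frac{d+p}2)}{\Gamma(\frac d2)},\qquad p>-d.$$

For $d\ge2$, with $\alpha\le2$ and $\alpha<d$, dominated convergence gives $B=-[\bar g+o(1)]\int|y|^{-\alpha}G$. For $d=\alpha=2$, the radial integral is logarithmic and $B=-[\bar g+o(1)](\ln t)/4t$. For $d=1$ and $\alpha\le2$, we have $y/x\to1$, so that $A=-[\bar g+o(1)]\,t^{-1}\int|y|^{2-\alpha}G$.

For $\alpha\le2$ we can choose $\nu>\alpha/2$. Equations (30) and (31) then give, for $0<\alpha<2$,

$$\delta F=\Big[\bar g\,\frac{2(1-\alpha)}{2-\alpha}\,\frac{\Gamma(\frac{d-\alpha}2)}{\Gamma(\frac d2)}+o(1)\Big](4t)^{-\alpha/2}.\tag{32}$$

In $d=1$, the product $(1-\alpha)\Gamma(\frac{1-\alpha}2)$ stands for $2\Gamma(\frac{3-\alpha}2)$, which is nonzero at $\alpha=1$. For $\alpha=2$,

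$$\delta F=\Big[\frac{\bar g}{2(2-d)}+o(1)\Big]\frac{\ln t}{t}\quad(d\ne2),\qquad\delta F=\Big[-\frac{\bar g}{8}+o(1)\Big]\frac{\ln^2t}{t}\quad(d=2).\tag{33}$$

Equation (30) also shows that the condition of Section III C is sharp. Let $d=1$ and $\alpha>1$, and let $U$ have a single sign at large $|x|$. Then $t\,\delta F=-\frac12\int_1^tA\,\mathrm ds+O(1)$, while

$$\int_1^\infty A\,\mathrm ds=\frac12\int(a-1)|y|\operatorname{erf}(|y|/2).$$

In this class, therefore, *$\delta F=O(1/t)$ if and only if $\int|xU|\,\mathrm dx<\infty$.*

### F. Short-range potentials in higher dimensions

Let $\alpha>2$ and choose $\nu>1$. Below, $\epsilon$ denotes some positive number. For $d=2$ we have $B=b/4\pi t+O(t^{-1-\epsilon})$, where $b=\int(e^{-U}-1)$ is $-2$ times the second virial coefficient. Equation (31) gives

$$\delta F=\frac{b\ln t}{4\pi t}+\frac{K}{t}+O(t^{-1-\epsilon}),\qquad d=2.\tag{34}$$

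For $d\ge3$ we have $B=O(t^{-1-\epsilon})$, so Eq. (31) reduces to a constant over $t$. To identify the constant, we use the analogs of Eq. (20):

$$\nabla\cdot(w\nabla\xi_i)=0,\qquad\nabla\cdot(w\nabla\Phi)=2d\,w,\tag{35}$$

with $\xi_i-x_i\to0$ and $\Phi-|x|^2\to0$ at infinity.

These functions exist. Each difference must solve $\nabla\cdot(w\nabla\psi)=f+\nabla\cdot j$, with $|f|\le C(1+|x|)^{-\alpha}$ and $|j|\le C(1+|x|)^{1-\alpha}$. Split the sources among the unit ball and the shells $L\le|x|<2L$, with $L=1,2,4,\dots$. Each piece has a finite-energy solution by the Lax–Milgram theorem, and Sobolev's inequality bounds it in $L^{2d/(d-2)}$.

The De Giorgi–Moser estimate [12] states that such a solution is continuous. It also bounds its supremum on a unit ball by its $L^2$ norm on the doubled ball plus $\sup|f|+\sup|j|$, up to a constant. After rescaling by $L$, this shows that each piece vanishes at infinity and is bounded by $CL^{2-\alpha}$. The sum converges uniformly, and it is the unique solution by the maximum principle.

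As before, $\langle\xi\rangle$ and $\langle\Phi\rangle-2d\,t$ are conserved. Since $h\le Ct^{-d/2}$, the averages of $\xi-x$ and $\Phi-|x|^2$ tend to zero. Therefore $\langle x\rangle\to\langle\xi\rangle_0$ and $\langle|x|^2\rangle-2d\,t\to\langle\Phi\rangle_0$. Equation (13), centered at $\langle\xi\rangle_0$, identifies the constant:

$$\delta F=-\frac{\tau d}{2t}+O(t^{-1-\epsilon}),\qquad\tau=\frac{\langle\Phi\rangle_0-|\langle\xi\rangle_0|^2}{2d},\qquad d\ge3.\tag{36}$$

For a spherically symmetric potential and release at the center, Eq. (35) integrates to

$$\tau=\int_0^\infty\Big[\frac rd-\frac{1}{w(r)r^{d-1}}\int_0^rw(s)s^{d-1}\,\mathrm ds\Big]\mathrm dr.\tag{37}$$

A spherical well of radius $x_0$ thus has $\delta F\simeq(1-\sigma)x_0^2/[2(d-2)\sigma t]$.

### G. The Coulomb potential

The amplitude in Eq. (32) vanishes for $\alpha=1$ when $d\ge2$. We resolve the main example. Let $d=3$, and let $U$ be bounded, spherically symmetric, and equal to $g/r$ at large $r$.

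Consider first an isotropic initial distribution. Replace $r$ by the radius $Y$ defined by $Y^3=3\int_0^rws^2\,\mathrm ds$. The map from $x$ to $y=Yx/r$ has Jacobian $w$. The radial function $h$ satisfies Eq. (11) in the variable $y$, with $\kappa=1$ and $a=(Y')^2$. Expanding $w=e^{-g/r}$, we find

$$\frac Yr=1-\frac g{2r}+\frac{g^2}{4r^2}+o(r^{-2}),\qquad Y'=\frac{wr^2}{Y^2}=1-\frac{g^2}{4r^2}+o(r^{-2}).$$

Hence $a-1=-g^2/2Y^2+o(Y^{-2})$. The derivation of Eq. (30) used only Eq. (11) and the decay of its coefficients, so it applies here with $\alpha=2$. We have $B=0$ and $A=-[g^2+o(1)]/4t$, which gives

$$\delta F=\Big[\frac{g^2}{8}+o(1)\Big]\frac{\ln t}{t}.\tag{38}$$

The result extends to anisotropic initial distributions. In the original coordinates, with $G$ centered at $r=0$, the term containing $G$ in Eq. (28) vanishes by symmetry. Using $\delta=1$ in that equation, together with Eq. (17) for some $0<\lambda<1$, we see that $\bar y$ is bounded.

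Equations (27) with $\nu=1$ now give $\eta^2+M_1^2=O(1/t)$, and hence $R=O(1/t)$. The solution and its rotational average have the same second moment. By Eq. (13), their free energies differ by $O(1/t)$, so Eq. (38) holds for both.

## IV. Summary and discussion

We have determined the late-time free energy of a Brownian particle in a non-confining potential. Equation (23) gives it up to $O(t^{-2})$ for short-range potentials in one dimension, and Eq. (30) covers every dimension and every power-law decay. The $1/t$ law proposed in Ref. [3] is confirmed for short-range potentials when $d\ne2$, with the amplitude (3) replaced by Eqs. (24) and (36). It fails for tails with $\alpha\le2$ and $\bar g\neq0$ whenever the amplitudes (32) and (33) are nonzero, for the Coulomb tail, and in the plane when $b\ne0$.

Where the $1/t$ law holds, it can be written as

$$F(t)=F_0(t+\tau)+o(1/t).$$

The potential and the initial condition merely reset the clock of free diffusion. Equation (13) shows that this term measures the excess width of the whole spreading distribution. The width is fixed by a conservation law, which is why it retains a memory of the initial state.

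The sign depends on dimension. In one dimension, a particle released at the center of a symmetric attractive well has $\delta F<0$ at late times. For an attractive well in the plane, or a spherical well in $d\ge3$ with release at its center, $\delta F>0$. For a Coulomb tail, $\delta F$ is eventually positive for both attraction and repulsion.

The results have several limits. The constants in the error terms depend on the potential, and a deep well reaches the asymptotic regime only after its quasi-equilibrium stage [13]. We have not evaluated the subleading constant in Eq. (34). Our expansions determine the total entropy produced between two late times, $F(t_1)-F(t_2)$, but we have not shown that they can be differentiated term by term. Hard cores and inertial dynamics lie outside the proof.
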